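\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\MMS}{\mathsf{MMS}}

\begin{document}

\title{Approximate Maximin Share with Subjective Divisibility:\\ One Greedy Rule Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under \emph{subjective divisibility}, a fraction of an item may be useful to one agent and worthless to another. Bei, Ding, Li and Wang (2026) proved that every agent can nevertheless be given $\frac59$ of her maximin share (MMS). Feige (2026) raised the ratio to $\frac35$ by a lone divider argument.

We give a one-page, self-contained proof of the $\frac59$ theorem, which in fact yields $\frac47$. The allocation is built by repeating a single greedy rule, and the analysis follows one additive weight per agent. It uses no matchings, no classes of agents and no reduction to ordered instances. The algorithm runs in polynomial time even when the MMS values are not given.
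\end{abstract}

\section{Introduction}

A basic question in fair division is how much value can be promised to each of $n$ agents who share a set of resources. If the resources can be cut freely, everyone can have $\frac1n$ of her total value. If they cannot, the usual benchmark is the \emph{maximin share} (MMS)~\cite{Budish}: the largest $t$ such that the agent can split the items into $n$ bundles, each worth at least $t$ to her. It may be impossible to meet all these shares at once, but a constant fraction of each can always be met~\cite{KPW}.

Between the two settings lies the mixed goods model, in which some items can be cut and others cannot~\cite{Mixed}. Bei, Liu and Lu~\cite{BLL} went further and let each agent decide for herself which items are divisible. Half of a plot of land, for instance, is useful to a gardener and useless to someone who needs the whole plot for a house. For this model of \emph{subjective divisibility}, they proved that a $\frac12$-MMS allocation always exists and that no ratio above $\frac23$ can be guaranteed.

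The first guarantee above $\frac12$ is the main theorem of Bei, Ding, Li and Wang~\cite[Theorem~2]{BDLW}: every instance has a $\frac59$-MMS allocation. Feige~\cite{Feige} then obtained $\frac35$ with a shorter argument, the simplest that we know of. In this paper, we show that the $\frac59$ theorem needs much less than either proof uses.

\subsection{Contribution Overview}

We prove that a $\frac47$-MMS allocation always exists (Theorem~\ref{thm:main}). Since $\frac47>\frac59$, this contains the theorem of~\cite{BDLW}. The algorithm repeats one rule:
\begin{quote}
Satisfy one more agent by giving her the same fraction $x\in\{1,\frac23,\frac49,\ldots\}$ of every item in a set $S$. Make $|S|$ as small as possible, and then make $x$ as small as possible.
\end{quote}
For the analysis, we scale each MMS to $7$ and round the values of some indivisible items, calling the results \emph{weights}. Every agent starts with weight at least $6n$. Every round costs her at most $6$, except that one round may cost up to $7$. Enough is therefore left for the last agent.

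The key step concerns an agent who has two valuable divisible items. We let her take two thirds of \emph{both}, rather than all of one and a part of the other. Cutting more items looks wasteful, but it limits every other agent's loss to $3$ per item, whatever her view of that item. If she finds it indivisible, she loses all of it, but its weight has been rounded down to at most $3$. If she finds it divisible, it may weigh almost $4$, but a third of it survives. So there is no need to find two agents who agree to share an item, as both earlier proofs do.

The same weights provide a computable substitute for the MMS values, which makes the algorithm polynomial (Theorem~\ref{thm:poly}). Our contribution is the simpler proof. Feige's $\frac35$ remains the best ratio known to us, and we do not revisit the $\frac23$ guarantees of~\cite{BDLW} for special cases.

\subsection{Related Work}

The proof in~\cite{BDLW} removes large items, computes a maximum 2-to-1 matching between agents and items that they can share, and divides the agents into three classes. It then reduces to identically ordered valuations and runs a picking sequence followed by bag filling. Each class has its own analysis, and one class needs a further reallocation. Feige's algorithm~\cite{Feige} has four kinds of steps: one-agent steps, two-agent steps, lone divider steps based on envy-free matchings, and a final 2-matching. Its analysis modifies each agent's MMS partition during the run and proves two partition lemmas, one of them through a maximum matching in a graph on the items.

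Our proof invokes no earlier result, but it borrows several ideas. Rounds with $|S|=1$ are a variant of the procedure for high-valued goods in~\cite{BLL}. Giving away a minimal set that some agent wants is the device behind the ``minimal envied subsets'' of Chaudhury et al.~\cite{CKMS}. The constant $\frac47$ and the estimate for sets of three or more items come from Amanatidis, Birmpas and Markakis~\cite{ABM}, who showed that EFX allocations of indivisible goods are $\frac47$-MMS. On indivisible items, our weights recast their count in the style of the weighting arguments of bin packing. Capping values to get a computable bound on the MMS is also the idea of the truncated proportional share~\cite{BEF}. Finally, our budget of $\frac67$ of the MMS per round equals the allowance $2(1-\rho)$ in~\cite{Feige} at ratio $\rho=\frac47$. What we believe to be new is the equal cut of two items, which lets such a count work under subjective divisibility.

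\section{Preliminaries}

There is a set $N=\{a_1,\ldots,a_n\}$ of agents and a set $M$ of $m$ items. Agent $a_i$ has a value $v_i(g)\ge0$ for each item $g$, and regards $g$ as either \emph{divisible} or \emph{indivisible}. We write $x\cdot g$ for a fraction $x\in[0,1]$ of $g$. Its value to $a_i$ is
\[
v_i(x\cdot g)=
\begin{cases}
x\, v_i(g) & \text{if $g$ is divisible for $a_i$ or $x=1$,}\\
0 & \text{otherwise.}
\end{cases}
\]
A \emph{bundle} contains a fraction, possibly zero, of each item, and its value is the sum of the values of these fractions. For a set $S$ of items, $x\cdot S$ denotes the bundle $\{x\cdot g: g\in S\}$. An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ of $M$ into bundles, where $A_i$ goes to $a_i$. The maximin share of $a_i$ is
\[
\MMS_i=\max_{(P_1,\ldots,P_n)}\ \min_{1\le j\le n} v_i(P_j),
\]
where the maximum ranges over all partitions of $M$ into $n$ bundles. A partition attaining it is an \emph{MMS partition} of $a_i$. Throughout, $n$ and $\MMS_i$ refer to the original instance.

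\begin{definition}[$\alpha$-MMS]
An allocation is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\cdot\MMS_i$ for all $a_i\in N$.
\end{definition}

The next example shows that cutting can be unavoidable even when no single item satisfies anyone.

\begin{example}
Six agents share eleven items, each divisible and of value $1$ for everyone. Every MMS equals $\frac{11}{6}$, so one item provides only $\frac{6}{11}<\frac59$ of it. If nothing is cut, some agent receives at most one item.
\end{example}

\section{A Greedy Allocation under Subjective Divisibility}
\label{sec:main}

This section contains the whole proof of the main result.

\begin{theorem}\label{thm:main}
Every instance with subjective divisibility has a $\frac47$-MMS allocation, and hence a $\frac59$-MMS allocation.
\end{theorem}

Agents with $\MMS_i=0$ need nothing. Every other agent is initially \emph{active}, and we scale her valuation so that $\MMS_i=7$. A bundle is \emph{acceptable} to her if she values it at $4$ or more.

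\subsection{The Algorithm}

Algorithm~\ref{alg:greedy} maintains a set $R$ of remaining items and serves one agent per round. When an item is cut, its remainder stays in $R$ as an item in its own right. The remainder is divisible for the same agents as before, and has value $0$ for the others.

\begin{algorithm}[ht]
\caption{Computing a $\frac47$-MMS allocation}\label{alg:greedy}
\DontPrintSemicolon
Set $R\leftarrow M$.\;
\While{some agent is active}{
Among all $S\subseteq R$ and $x\in\{1,\frac23,(\frac23)^2,\ldots\}$ such that $x\cdot S$ is acceptable to some active agent, choose a pair that minimizes $|S|$ and, subject to this, minimizes $x$.\label{line:choose}\;
Give $x\cdot S$ to such an agent, and make her inactive.\;
Replace each $g\in S$ by $(1-x)\cdot g$ in $R$, deleting it if $x=1$.\;
}
Give whatever is left to any agent.\;
\end{algorithm}

Only finitely many pairs qualify in Line~\ref{line:choose}, and ties are broken arbitrarily. Every agent who is served receives an acceptable bundle. We therefore only have to show that some pair qualifies as long as an agent is active.

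\subsection{The Weight Argument}

Fix an initially active agent $a_i$. In this subsection, values, divisibility and acceptability are all hers. Define the \emph{weight} of an item, or fraction of an item, $g$ by
\[
w_i(g)=
\begin{cases}
6 & \text{if $g$ is indivisible and $v_i(g)\ge4$,}\\
3 & \text{if $g$ is indivisible and $3<v_i(g)<4$,}\\
v_i(g) & \text{otherwise,}
\end{cases}
\]
and extend $w_i$ to bundles by summation. Cutting a divisible item splits its weight proportionally, and cutting an indivisible item destroys its weight.

\begin{lemma}\label{lem:start}
$w_i(M)\ge 6n$.
\end{lemma}

\begin{proof}
Cutting never creates weight, so it suffices to show that each bundle of an MMS partition weighs at least $6$. This is clear if the bundle contains an indivisible item of value at least $4$, or two indivisible items with values in $(3,4)$. Otherwise at most one of its items is rounded, and by less than $1$, so the bundle weighs at least $7-1=6$.
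\end{proof}

The \emph{cost} of a round is the amount by which it decreases $w_i(R)$. It is never more than $w_i(S)$.

\begin{lemma}\label{lem:round}
While $a_i$ is active, every round costs at most $6$, except for at most one round, which costs less than $7$.
\end{lemma}

\begin{proof}
Consider a round that allocates $x\cdot S$. If $|S|\ge2$, then no single item of $R$ is acceptable. In that event $w_i(g)\le v_i(g)<4$ for all $g\in R$, and every indivisible item of $R$ weighs at most $3$.

\medskip\noindent\textbf{Case 1: $|S|=1$.}
Let $S=\{g\}$. If $g$ is indivisible, it weighs at most $6$. If it is divisible, the cost is $x\,v_i(g)$. The minimality of $x$ gives $\frac23\,x\,v_i(g)<4$, so this cost is less than $6$.

\medskip\noindent\textbf{Case 2: $|S|=2$.}
If $x\le\frac23$, then an indivisible item of $S$ costs at most $3$ and a divisible one costs less than $\frac23\cdot4<3$. The total is at most $6$.

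If $x=1$, then at most one item of $R$ weighs more than $3$. Indeed, two such items would both be divisible, and taking two thirds of each would be acceptable, contradicting the minimality of $x$. So the cost is at most $6$ unless $S$ contains this one item. If it does, the cost is less than $4+3$, and from then on every item of $R$ weighs at most $3$. Hence this exception occurs at most once.

\medskip\noindent\textbf{Case 3: $|S|\ge3$.}
Let $g$ be a least valuable item of $S$. The minimality of $|S|$ gives $v_i(S\setminus\{g\})<4$. As $S\setminus\{g\}$ has at least two items, $v_i(g)<2$. Thus $w_i(S)\le v_i(S)<6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $a_i$ is active when Line~\ref{line:choose} is reached. At most $n-1$ rounds have taken place, so Lemmas~\ref{lem:start} and~\ref{lem:round} give
\[
w_i(R)\ \ge\ 6n-6(n-1)-1\ =\ 5.
\]
Either some item of $R$ has value at least $4$, or $v_i(R)\ge w_i(R)\ge5$. In both cases $R$ is acceptable, and the pair $S=R$, $x=1$ qualifies. The algorithm therefore serves every active agent.
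\end{proof}

\section{Polynomial Time without the MMS Values}

The algorithm of~\cite{BDLW} is stated to run in polynomial time when the MMS values are given. Feige~\cite{Feige} notes that his algorithm can do without them at an arbitrarily small loss in the ratio. Ours can do without them at no loss.

\begin{theorem}\label{thm:poly}
For rational item values, a $\frac47$-MMS allocation can be found in polynomial time.
\end{theorem}

\begin{proof}
To show that every active agent receives value at least $4$, Section~\ref{sec:main} uses the scaling only through the inequality $w_i(M)\ge6n$. Start from the unscaled valuation $v_i$, and let $w_i^\tau$ be the weights obtained from $v_i/\tau$. Call $\tau>0$ \emph{feasible} for $a_i$ if $\tau\,w_i^\tau(M)\ge6n\tau$.

For a divisible item, $\tau\,w_i^\tau(g)=v_i(g)$. For an indivisible item, $\tau\,w_i^\tau(g)$ equals $6\tau$ if $\tau\le v_i(g)/4$, equals $3\tau$ if $v_i(g)/4<\tau\le v_i(g)/3$, and equals $v_i(g)$ otherwise. These breakpoints cut $(0,\infty)$ into at most $2m$ intervals of the form $(p,q]$ and one unbounded interval. On each of them feasibility is a weak linear inequality in $\tau$, and on the unbounded one it reads $v_i(M)\ge6n\tau$. So if any $\tau$ is feasible, there is a largest one, $\tau_i$, and we can compute it in polynomial time.

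If $\MMS_i>0$, then $\MMS_i/7$ is feasible by Lemma~\ref{lem:start}. Hence agents with no feasible $\tau$ need nothing. We make the others active and run Algorithm~\ref{alg:greedy} on the valuations $v_i/\tau_i$. Each of them receives unscaled value at least $4\tau_i\ge\frac47\MMS_i$.

There are at most $n$ rounds, and always $|R|\le m$. In Line~\ref{line:choose}, only powers $x\ge\min_i 4\tau_i/v_i(M)$ can qualify, and there are polynomially many of them. For a given agent and a given $x$, a smallest qualifying set is found by sorting the numbers $v_i(x\cdot g)$, $g\in R$. Finally, the remaining fraction of an item is a product of at most $n$ factors $1-x$, so all numbers have polynomial length.
\end{proof}

\section{Conclusion}

One greedy rule and one weight function prove the $\frac59$-MMS theorem for subjective divisibility, with the better constant $\frac47$ and in polynomial time.

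With arbitrary tie-breaking, the rule cannot go beyond $\frac47$. For even $n$, take $n$ identical agents, $n$ indivisible items of value $4$, and $\frac{3n}{2}-1$ divisible items of value $2$. Each MMS is $7-\frac2n$, so for any ratio in $(\frac47,\frac23]$ and large $n$ the acceptance threshold lies in $(4,6)$. The rule may then give away the indivisible items in pairs and the divisible items in whole triples, which leaves value $4$ for the last agent.

The optimal ratio lies between $\frac35$~\cite{Feige} and $\frac23$~\cite{BLL}. It would be interesting to know whether equal cuts of several items, combined with a more careful choice of bundles, can narrow this gap.

\end{document}
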